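# Virtual cycles of stable maps from a single normal cone

Claude

*Autonomous unpublished manuscript*

## Introduction

Gromov–Witten invariants count curves in a manifold by integrating over a moduli space of maps. Ruan and Tian constructed them for semi-positive symplectic manifolds [RT], and Kontsevich and Manin listed the properties that they should have in general [KM]. For a smooth projective variety $X$, the moduli space is the proper stack $\mathcal M^X_{\alpha,g,n}$ of stable maps [BM]. Its dimension is often too large, and it need not vary flatly with $X$. Its fundamental class must therefore be replaced by a virtual one. Li and Tian constructed such a class [LT], as did Behrend and Fantechi [BF, Be].

Both constructions use an obstruction theory to glue the normal cones of local models. To prove a property of the invariants, one then checks that two obstruction theories are compatible, and applies a theorem which turns compatibility into an equality of classes. That theorem rests on a rational equivalence which has to be glued as well (see [LT, §3] and [Kr1]). Later accounts organize this work through a calculus of cones [Si], Chow groups of Artin stacks [Kr2, Ma], or derived geometry [Kh, MR, PY]. We show that for stable maps the work can be omitted. The proof below uses no obstruction theory, Kuranishi map, cotangent complex or cone stack, and all its cycles lie on Deligne–Mumford stacks.

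The idea is the following. A map $C\to X\subset\mathbf P^r$ is a line bundle $L$ together with a section $s$ of the punctured cone $Y\subset L^{\oplus(r+1)}$ over $X$. Embed $L^{\oplus(r+1)}$ in a bundle $V$ with $H^1(C,V)=0$. The sections of $V$ form a smooth stack $A$ containing $\mathcal M=\mathcal M^X_{\alpha,g,n}$. The normal bundle $N=s^*N_{Y/V}$ is a quotient of $V$, so $H^1(C,N)=0$ too, whatever $X$ and $g$ may be. Hence the spaces $H^0(C,N)$ form a vector bundle $E$ on $\mathcal M$. Pulling back the equations of $Y$ embeds the ordinary normal cone $C_{\mathcal M/A}$ in $E$, and we set
$$[\mathcal M]^{\rm vir}=0_E^![C_{\mathcal M/A}].$$
By an observation of Fulton, this class depends on $(A,E)$ only through the K-theory class $T_A-E$. To prove an identity between virtual cycles, we may thus compute the two sides in unrelated ambient spaces and compare K-theory classes. No compatibility between the two cone embeddings has to be checked. We obtain the main theorem of [LT].

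**Theorem.** *Let $X$ be a smooth projective variety over an algebraically closed field of characteristic $0$. Let $g,n\ge0$ and $\alpha\in A_1X/\!\sim_{\rm alg}$. There is a canonical class*
$$[\mathcal M^X_{\alpha,g,n}]^{\rm vir}\in A_\delta(\mathcal M^X_{\alpha,g,n})\otimes\mathbf Q,\qquad \delta=(3-\dim X)(g-1)+n+\alpha\cdot c_1(X),$$
*which is the fundamental class when $H^1(C,f^*T_X)=0$ for all the stable maps. The Gromov–Witten invariants that it defines are unchanged under deformation of $X$. They satisfy the symmetry, fundamental class, divisor and mapping to a point axioms, and both composition laws.*

The precise statements are Theorems 4.2, 4.3, 5.1 and 5.2.

Several ingredients are known. The use of a cone in a vector bundle is due to Li and Tian. Siebert deduced from [BF] a formula for the virtual cycle in terms of Fulton's canonical class [Si]; we use the invariance behind that formula as a starting point. In genus zero the formula involves the bundle with fibres $H^0(C,f^*N_{X/\mathbf P^r})$, and McLean uses it in this form [Mc]. The stack of sections of $V$ is a standard ambient space for maps to $\mathbf P^r$ [CK, CFGKS], and Shoemaker explains how it gives the virtual cycle of that target [Sh, §2]. Behrend has a related construction for homogeneous spaces [Be], and the global Kuranishi charts of [AMS, HS] are symplectic analogues. The two birationality arguments in Sections 4 and 5 are adapted from [Be, Propositions 8 and 9]. Our contribution is the chart of Proposition 2.2, valid for every $X$ and every genus, and the resulting proof of the theorem.

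Section 1 studies the condition that a section lie in a subvariety. Section 2 applies this to stable maps. Section 3 attaches a cycle to a chart. In Section 4 we define the invariants and prove their properties, apart from the composition laws, which are proved in Section 5.

## 1. Spaces of sections

We first fix conventions and list the standard results that we use. The ground field $k$ is algebraically closed of characteristic $0$. Deligne–Mumford (DM) stacks are of finite type over $k$ and need not be separated. Chow groups have rational coefficients. Ranks are locally constant, and formulas involving them are read on each connected component. We often omit pull-backs of bundles from the notation.

We use the intersection theory of [Fu, Chapters 1–6], extended to DM stacks in [Vi] (see also [Kr1]). A *local immersion* is a representable unramified morphism. It is étale locally a closed immersion, so it has a normal cone. A regular local immersion $j$ has refined Gysin maps $j^!$. These commute with proper push-forward, with flat pull-back and with each other. If $\mathsf C$ is a cone of pure dimension $m$ in a bundle $E$ of rank $e$, then [Fu, Example 4.1.8]
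$$0_E^![\mathsf C]=\{c(E)\cap s(\mathsf C)\}_{m-e}.\tag{1.1}$$

Let $\mathfrak M_{g,n}$ be the stack of connected nodal curves $C$ of genus $g$ with a divisor $D=x_1+\dots+x_n$ of distinct ordered smooth points. It is smooth of dimension $3g-3+n$, and the curves with at least $j$ nodes have codimension $j$. If $2g+n\ge3$, there is a stabilization morphism $\operatorname{st}:\mathfrak M_{g,n}\to\overline M_{g,n}$, compatible with gluing curves and forgetting points [Kn, BM, Be]. The stack of such curves with a line bundle is a $\mathbf G_m$-gerbe over the relative Picard space. That space is smooth over $\mathfrak M_{g,n}$, with relative tangent bundle $R^1\pi_*\mathcal O$ [BLR, §§8.3–8.4]. A map $f:C\to\mathbf P^r$ is stable exactly when $\omega_C(D)\otimes f^*\mathcal O(3)$ is ample. The stable maps of given degree to the fibres of a projective morphism form a DM stack proper over the base [BM].

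Now let $\pi:C\to S$ be a family of nodal curves over an algebraic stack of finite type, with a fibrewise ample line bundle $H$. A vector bundle $F$ on $C$ is *acyclic* if its $H^1$ vanishes on every fibre. In that case $\pi_*F$ is a vector bundle, its formation commutes with base change, and
$$\pi_*(F\otimes\pi^*\mathcal G)=\pi_*F\otimes\mathcal G\tag{1.2}$$
for every coherent sheaf $\mathcal G$ on $S$. Since the fibres are curves, a quotient bundle of an acyclic bundle is acyclic.

**Lemma 1.1.** *Let $F$ be a vector bundle on $C$. For large $m$, the bundle $G=H^m\otimes\pi^*(\pi_*H^m)^\vee$ contains $\mathcal O_C$ as a subbundle, and $F\otimes G$ is acyclic.*

*Proof.* For large $m$, the bundles $H^m$ and $F\otimes H^m$ are acyclic and $\pi^*\pi_*H^m\to H^m$ is surjective. Dualizing this map and twisting by $H^m$ gives $\mathcal O_C\subset G$. On each fibre, $F\otimes G$ is a sum of copies of $F\otimes H^m$. $\square$

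Thus every $F$ is a subbundle of an acyclic bundle $F'$. Its *index* is
$$\chi(F)=\pi_*F'-\pi_*(F'/F)\in K^0(S),$$
where $K^0$ is the Grothendieck group of vector bundles. Two choices $F'$ and $F''$ give the same class, as one sees by comparing each with the diagonal embedding $F\subset F'\oplus F''$. The index commutes with base change. It is additive in short exact sequences, since one $G$ serves for all three terms. If the fibres are connected, the long exact sequence of direct images gives $\chi(\mathcal O_C)=\mathcal O_S-R^1\pi_*\mathcal O_C$.

The next proposition takes the place of obstruction theory.

**Proposition 1.2.** *Let $\pi:C\to A$ be a family of pointed nodal curves over a DM stack, with a fibrewise ample line bundle $H$. Let $P\to C$ be smooth and representable, and let $Y\subset P$ be closed and smooth over $C$. Let $s$ be a section of $P$ whose restriction to $D$ factors through $Y$.*

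1. *There is a closed substack $Z\subset A$ such that a morphism $S\to A$ factors through $Z$ exactly when $s_S$ factors through $Y$.*
2. *Let $J$ be the ideal of $Z$ and let $N=s_Z^*N_{Y/P}$. If $N(-D)$ is acyclic and $E=\pi_*N(-D)$, there is a surjection $E^\vee\to J/J^2$.*

*Proof.* Locally on $A$, choose $m$ so that $H^m$ is acyclic and $s^{-1}(Y)$ is cut out by finitely many sections of $H^m$. These are sections of the vector bundle $\pi_*H^m$. Their common zero locus has the property in (1), and by that property the local loci glue.

Let $I$ be the ideal of $Y$ in $P$. Pulling back functions gives a homomorphism
$$u:s^*I\longrightarrow J\mathcal O_C=\pi^*J,$$
where the equality holds because $\pi$ is flat. Over $Z$ it becomes a homomorphism $N^\vee\to\pi^*(J/J^2)$, that is, a section $\bar u$ of $N\otimes\pi^*(J/J^2)$.

The restriction of $u$ to the marked section $x_j$ is the map $(s\circ x_j)^*I\to J\subset\mathcal O_A$ which pulls back functions. It is zero by hypothesis, so $\bar u$ vanishes on $D$. Since $D$ is flat over $A$, it follows that $\bar u$ is a section of $N(-D)\otimes\pi^*(J/J^2)$. By (1.2), it amounts to a homomorphism $E^\vee\to J/J^2$.

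Write the image as $J'/J^2$, with $J^2\subset J'\subset J$. By (1.2) applied to $J/J'$, the composite $s^*I\to\pi^*J\to\pi^*(J/J')$ is zero. Thus $u$ takes values in $J'\mathcal O_C$. This says that $s$ factors through $Y$ over the substack defined by $J'$. Hence $J\subset J'$ by (1). $\square$

## 2. Global charts

In this section we embed the stack of stable maps in a smooth stack, and its normal cone in a vector bundle. The letter $\mathfrak B$ denotes a product of stacks $\mathfrak M_{g,n}$ and smooth varieties. It serves only as a base, and we take no cycles on it.

**Definition 2.1.** Let $Z$ be a DM stack over $\mathfrak B$. A *chart* $(A,E)$ of $Z/\mathfrak B$ consists of

1. a pure-dimensional DM stack $A$, smooth over $\mathfrak B$;
2. a closed immersion $Z\subset A$ over $\mathfrak B$, with ideal $J$;
3. a vector bundle $E$ on $Z$ and a surjection $E^\vee\to J/J^2$.

The *index* of the chart is $T_{A/\mathfrak B}|_Z-E\in K^0(Z)$.

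The surjection embeds the cone $C_{Z/A}=\operatorname{Spec}\bigoplus J^j/J^{j+1}$ in $E$. We do not ask that $E$ extend to $A$, or that $Z$ be the zero locus of a section. This freedom is what allows $X$ to be arbitrary below.

Let $T$ be a smooth variety and let $X\subset\mathbf P^r\times T$ be a closed subscheme, smooth of constant relative dimension over $T$. Let $\mathcal M$ be the stack of $n$-pointed stable maps of genus $g$ and degree $d$ to the fibres of $X/T$. Write $f$ for the universal map, and put $\mathfrak B=\mathfrak M_{g,n}\times T$.

**Proposition 2.2.** *There is a chart $(A,E)$ of $\mathcal M/\mathfrak B$ with index $\chi(f^*T_{X/T})$, such that the evaluation maps extend to a smooth morphism over $\mathfrak B$*
$$A\longrightarrow\mathfrak M_{g,n}\times(X\times_T\dots\times_TX).\tag{2.1}$$

*Proof.* Consider the stack of tuples $(C,D,t,L)$, where $t\in T$, the line bundle $L$ has degree $d$, and $H=\omega_C(D)\otimes L^3$ is ample. It is smooth over $\mathfrak B$, and $\mathcal M$ maps to it by $L=f^*\mathcal O(1)$. Let $\mathfrak P$ be a quasi-compact open substack containing the image, and let $\pi:C\to\mathfrak P$ be its universal curve. Lemma 1.1, applied to $L(-D)$, gives a subbundle
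$$L^{\oplus(r+1)}\subset V=L^{\oplus(r+1)}\otimes G$$
with $V(-D)$ acyclic. Then $V$ is acyclic, and evaluation $\pi_*V\to\bigoplus_jx_j^*V$ is surjective.

Let $P$ be the complement of the zero section in $V$. The complement of the zero section in $L^{\oplus(r+1)}$ is closed in $P$ and projects to $\mathbf P^r\times T$. Let $Y$ be the inverse image of $X$ under this projection. Then $Y$ is closed in $P$. It is a $\mathbf G_m$-torsor over $C\times_TX$, and so it is smooth over $C$. A section of $Y$ is the same as a map $f$ to $X$ over $T$ together with an isomorphism $f^*\mathcal O(1)\cong L$. This map is stable because $H$ is ample. Therefore $\mathcal M$ is the stack of sections of $Y$.

The total space of $\pi_*V$ parametrizes the tuples $(C,D,t,L,s)$ with $s$ a section of $V$. Let $A_0$ be the open substack where $s$ vanishes nowhere and the tuple has a finite automorphism group. It is a DM stack containing $\mathcal M$. The evaluation morphism
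$$A_0\longrightarrow x_1^*P\times_{\mathfrak P}\dots\times_{\mathfrak P}x_n^*P$$
is smooth, being a restriction of a surjection of vector bundles. Let $A\subset A_0$ be the inverse image of $x_1^*Y\times_{\mathfrak P}\dots\times_{\mathfrak P}x_n^*Y$. Since $Y\to C\times_TX$ and $\mathfrak P\to\mathfrak B$ are smooth, we obtain the smooth morphism (2.1). The rank of $\pi_*V$ is constant by Riemann–Roch, so $A$ has pure dimension.

Apply Proposition 1.2 to the universal section $s$ over $A$. The closed substack $Z$ is $\mathcal M$. On its universal curve we have exact sequences
$$0\to s^*T_{Y/C}\to V\to N\to0,\qquad 0\to\mathcal O\to s^*T_{Y/C}\to f^*T_{X/T}\to0.\tag{2.2}$$
The first shows that $N(-D)$ is a quotient of $V(-D)$, and so is acyclic. Hence $A$ and $E=\pi_*N(-D)$ form a chart.

It remains to compute the index. Scalar automorphisms of $L$ act trivially on $G$, and hence with weight one on $V$. Locally over the relative Picard space, $A_0$ is therefore open in the bundle of lines in $\pi_*V$. The Euler sequence gives
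$$T_{A_0/\mathfrak B}=\pi_*V-\mathcal O+R^1\pi_*\mathcal O=\chi(V)-\chi(\mathcal O).$$
Along $\mathcal M$, the normal bundle of $A$ in $A_0$ is $\bigoplus_jx_j^*N$, whose class is $\chi(N)-E$. Consequently, by (2.2),
$$T_{A/\mathfrak B}|_{\mathcal M}-E=\chi(V)-\chi(\mathcal O)-\chi(N)=\chi(f^*T_{X/T}).\qquad\square$$

The same $A$, with the restriction of $E$, is a chart of any open and closed substack of $\mathcal M$. In particular we may fix the class $\alpha$ of the maps.

## 3. The cycle of a chart

In this section we show that a chart defines a Gysin map, and that the value of this map on $[A]$ depends only on the index. The arguments are those of [Fu, §5.2 and Example 4.2.6]; we give them in the form needed here.

**Proposition 3.1.** *Let $(A,E)$ be a chart of $Z$, with inclusion $i:Z\to A$. For every DM stack $A'$ over $A$, with $Z'=Z\times_AA'$, there is a homomorphism $i^!:A_*(A')\to A_*(Z')$. These homomorphisms have the following properties.*

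1. *They commute with proper push-forward, flat pull-back and the Gysin maps of regular local immersions.*
2. *If $A'$ has pure dimension, then $i^![A']=0_E^![C_{Z'/A'}]$.*

*Proof.* Let $Q=\operatorname{Spec}_A\bigoplus_{j\in\mathbf Z}J^jv^{-j}$, where $J^j=\mathcal O_A$ for $j\le0$. This is the deformation to the normal cone. The function $v:Q\to\mathbf A^1$ has zero fibre $C_{Z/A}$, with complement $A\times\mathbf G_m$. Put $Q'=Q\times_AA'$. Its zero fibre has a closed immersion $\iota$ into $E|_{Z'}$, and the complement of that fibre is $A'\times\mathbf G_m$.

Given $a\in A_*(A')$, extend $a\times[\mathbf G_m]$ to a class $\tilde a$ on $Q'$, and put
$$i^!a=0_E^!\,\iota_*\,o^!\,\tilde a,$$
where $o:\{0\}\to\mathbf A^1$ is the inclusion. Two extensions differ by a class coming from the zero fibre. Such a class is killed by $o^!$, since $o$ has trivial normal bundle. So $i^!$ is well defined.

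Each operation in (1) takes an extension of $a\times[\mathbf G_m]$ to an extension of the corresponding class, and commutes with $o^!$, $\iota_*$ and $0_E^!$. This proves (1).

The deformation space of the pair $Z'\subset A'$ is closed in $Q'$ and flat over $\mathbf A^1$, with zero fibre $C_{Z'/A'}$. Taking its fundamental class for $\tilde a$ proves (2). $\square$

**Proposition 3.2.** *If two charts $(A_1,E_1)$ and $(A_2,E_2)$ of $Z/\mathfrak B$ have the same index $K$, then $0_{E_1}^![C_{Z/A_1}]=0_{E_2}^![C_{Z/A_2}]$. This class has dimension $\dim\mathfrak B+\operatorname{rank}K$.*

*Proof.* Put $T_j=T_{A_j/\mathfrak B}|_Z$ and $\mathsf C_j=C_{Z/A_j}$. By (1.1),
$$0_{E_j}^![\mathsf C_j]=\{c(K)^{-1}c(T_j)\cap s(\mathsf C_j)\}_{\dim\mathfrak B+\operatorname{rank}K}.\tag{3.1}$$
Let $\mathsf C$ be the normal cone of the local immersion of $Z$ in the DM stack $A_1\times_{\mathfrak B}A_2$. It suffices to prove
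$$s(\mathsf C_1)=c(T_2)\cap s(\mathsf C),\tag{3.2}$$
since by symmetry both classes $c(T_j)\cap s(\mathsf C_j)$ then equal $c(T_1)c(T_2)\cap s(\mathsf C)$.

Étale locally, choose relative coordinates $y_1,\dots,y_m$ for the smooth projection $A_1\times_{\mathfrak B}A_2\to A_1$. After subtracting functions on $A_1$, we may assume that they vanish on $Z$. The graded algebras $R$ of $\mathsf C$ and $R_1$ of $\mathsf C_1$ are then related by $R=R_1[y_1,\dots,y_m]$.

The filtration of $R$ by degree in the $y$'s is globally defined, because its $p$-th step is the $R_1$-submodule generated by the elements of degree at most $p$. Its associated graded algebra is $R_1\otimes\operatorname{Sym}T_2^\vee$. The Rees algebra thus gives a family of cones, flat over $\mathbf A^1$, joining $\mathsf C$ to $\mathsf C_1\times_ZT_2$. These two cones have the same Segre class, and that of the second is $c(T_2)^{-1}\cap s(\mathsf C_1)$ [Fu, Examples 4.1.5 and 4.1.6]. This proves (3.2). $\square$

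**Definition 3.3.** If $Z/\mathfrak B$ has a chart of index $K$, we denote the class in Proposition 3.2 by $[Z/\mathfrak B,K]$.

**Corollary 3.4.** *Let $(A,E)$ be a chart of $Z/\mathfrak B$. Let $A'\to A$ be any morphism from a pure-dimensional DM stack which is smooth over a base $\mathfrak B'$. Then*
$$i^![A']=[Z'/\mathfrak B',\,T_{A'/\mathfrak B'}-E].$$

*Proof.* The conormal sheaf of $Z'$ in $A'$ is a quotient of the pull-back of $J/J^2$. Hence $(A',E|_{Z'})$ is a chart of $Z'/\mathfrak B'$, and Proposition 3.1(2) applies. $\square$

The normal cone of $Z_1\times Z_2$ in $A_1\times A_2$ is the product of the two normal cones. So the product of two charts is a chart, and its cycle is the product of their cycles.

## 4. The invariants and their first properties

Let $X$ be a smooth projective variety, and write $\mathcal M=\mathcal M^X_{\alpha,g,n}$. Over $\mathbf C$ we also allow $\alpha\in H_2(X,\mathbf Z)$. We work with the stack, whose rational Chow groups are those of its coarse space [Vi, §6]. Flatness and fibre products always refer to stacks.

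**Definition 4.1.** The virtual moduli cycle is
$$[\mathcal M]^{\rm vir}=[\mathcal M/\mathfrak M_{g,n},\,\chi(f^*T_X)].$$

It exists by Proposition 2.2, and it is independent of all choices by Proposition 3.2. The rank of $\chi(f^*T_X)$ is $\alpha\cdot c_1(X)+(1-g)\dim X$, so the cycle has the dimension $\delta$ given in the Introduction.

**Remark.** Formula (3.1) is Siebert's expression for the class of [Be]; see the theorem in the introduction of [Si]. Thus $[\mathcal M]^{\rm vir}$ is the usual virtual class. For the agreement between [BF] and [LT], see [KKP]. Our proofs use neither comparison.

Let $e_j:\mathcal M\to X$ be the evaluation maps, and let $ev=(e_1,\dots,e_n)$. Assume $2g+n\ge3$. For $\beta\in A^*(X)^{\times n}$ and $\gamma\in A^*(\overline M_{g,n})$, define
$$\Psi^X_{\alpha,g,n}(\beta,\gamma)=(ev^*\beta\cup\operatorname{st}^*\gamma)\cap[\mathcal M]^{\rm vir},\qquad\psi^X_{\alpha,g,n}=\deg\Psi^X_{\alpha,g,n}.$$
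Over $\mathbf C$ the same formulas apply to singular cohomology classes. If $X$ is polarized, $\psi^X_{d,g,n}$ denotes the sum over the classes $\alpha$ of degree $d$. The numbers $\psi$ are obtained by integrating $\beta\times\gamma$ over
$$\Gamma_{\alpha,g,n}=(ev,\operatorname{st})_*[\mathcal M]^{\rm vir}\in A_*(X^n\times\overline M_{g,n}).$$

**Theorem 4.2.** *Let $X_T\to T$ be a smooth projective family of varieties over a smooth irreducible variety, with a relatively ample line bundle.*

1. *For $\beta\in A^*(X_T)^{\times n}$ and $\gamma\in A^*(\overline M_{g,n})$, the number $\psi^{X_t}_{d,g,n}(\beta_t,\gamma)$ does not depend on the closed point $t\in T$.*
2. *Let $k=\mathbf C$ and $\gamma\in H^*(\overline M_{g,n})$. If $\alpha_t\in H_2(X_t,\mathbf Z)$ and $\beta_t\in H^*(X_t)^{\times n}$ are locally constant over an analytic open subset of $T$, then so is $\psi^{X_t}_{\alpha_t,g,n}(\beta_t,\gamma)$.*

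*Proof.* We may assume that $T$ is affine. After taking a power of the polarization, we may assume that $X_T\subset\mathbf P^r\times T$. Let $\mathcal M_T$ be the stack of stable maps of degree $d$ to the fibres. Let $(A,E)$ be its chart from Proposition 2.2, and put $a=i^![A]$. The fibre $A_t$ is smooth over $\mathfrak M_{g,n}$, and the index of the chart restricts to $\chi(f^*T_{X_t})$. Proposition 3.1 and Corollary 3.4 give
$$t^!a=i^!\,t^![A]=i^![A_t]=[\mathcal M_t]^{\rm vir}.\tag{4.1}$$

Cap $a$ with $ev^*\beta\cup\operatorname{st}^*\gamma$ and push forward along the proper map $\mathcal M_T\to T$. The component of dimension $\dim T$ is $\lambda[T]$ for some $\lambda\in\mathbf Q$. Applying $t^!$ and (4.1) shows that the invariant of $X_t$ is $\lambda$. This proves (1).

For (2), take a ball $U\subset T$ over which the family is topologically trivial. The homology class of a stable map is locally constant in families. So the maps of class $\alpha_t$, for $t\in U$, form an open and closed part of $\mathcal M_T|_U$, and this part is proper over $U$. Pass to coarse spaces and restrict the Borel–Moore class of $a$ to this part. Cap it with $ev^*\beta\cup\operatorname{st}^*\gamma$ and push forward to $U$. The top-degree component is $\lambda[U]$ for some $\lambda$. The cycle map takes $t^!$ to cap product with the orientation class in $H^{2\dim T}(U,U\smallsetminus t)$ [Fu, §19.2]. By (4.1), the invariant equals $\lambda$ for every $t\in U$. $\square$

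We next recall the geometry of the forgetful map. Let $\mathfrak C\to\mathfrak M_{g,n}$ be the universal curve. Given a pointed curve and a point $y$ on it, take $y$ as a new marking, first inserting a rational component if $y$ is a node or a marked point. This construction of Knudsen [Kn] defines an étale morphism $\mathfrak C\to\mathfrak M_{g,n+1}$ [Be, Lemma 7]. Write $\mathcal M_n=\mathcal M^X_{\alpha,g,n}$. If $\alpha\neq0$ or $2g+n\ge3$, the same construction identifies the forgetful morphism $\pi:\mathcal M_{n+1}\to\mathcal M_n$ with the universal curve, and $e_{n+1}$ with the universal map [BM, §4]. In particular $\pi$ is flat of relative dimension one. When $X$ is a point, we denote it by $p:\overline M_{g,n+1}\to\overline M_{g,n}$.

**Theorem 4.3.** *The virtual cycles have the following properties, whenever the morphisms in question are defined.*

1. *Permuting the marked points preserves $[\mathcal M_n]^{\rm vir}$.*
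2. *$\pi^*[\mathcal M_n]^{\rm vir}=[\mathcal M_{n+1}]^{\rm vir}$.*
3. *For a divisor class $b$ on $X$, we have $\pi_*(e_{n+1}^*b\cap[\mathcal M_{n+1}]^{\rm vir})=(\alpha\cdot b)[\mathcal M_n]^{\rm vir}$.*
4. *The image of $\Gamma_{\alpha,g,n+1}$ in $X^n\times\overline M_{g,n+1}$ is $(1\times p)^*\Gamma_{\alpha,g,n}$. Hence the classes $I_n(\beta)=\operatorname{st}_*(ev^*\beta\cap[\mathcal M_n]^{\rm vir})$ satisfy $I_{n+1}(\beta,1)=p^*I_n(\beta)$.*
5. *If $H^1(C,f^*T_X)=0$ at all points of $\mathcal M_n$, then $[\mathcal M_n]^{\rm vir}=[\mathcal M_n]$.*
6. *If $\alpha=0$, so that $\mathcal M_n=X\times\overline M_{g,n}$, then $[\mathcal M_n]^{\rm vir}=c_{\rm top}(T_X\boxtimes R^1p_*\mathcal O)\cap[\mathcal M_n]$.*

*Proof.* Part (1) holds because a permutation acts compatibly on $\mathcal M_n$ and $\mathfrak M_{g,n}$ and preserves $\chi(f^*T_X)$.

For (2), let $(A,E)$ be a chart of $\mathcal M_n$ with index $\chi(f^*T_X)$, and let $\pi:C_A\to A$ be its universal curve. Then $\mathcal M_{n+1}=\mathcal M_n\times_AC_A$. The composite $C_A\to\mathfrak C\to\mathfrak M_{g,n+1}$ is smooth, with relative tangent bundle $\pi^*T_{A/\mathfrak M_{g,n}}$. By Proposition 3.1 and Corollary 3.4,
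$$\pi^*[\mathcal M_n]^{\rm vir}=i^![C_A]=[\mathcal M_{n+1}/\mathfrak M_{g,n+1},\,\pi^*\chi(f^*T_X)].\tag{4.2}$$
The universal curve of $\mathcal M_{n+1}$ maps to the pull-back of that of $\mathcal M_n$ by contracting the inserted rational component. Pull-back along this contraction does not change the fibrewise cohomology of a vector bundle. It therefore preserves acyclic bundles and their direct images, and hence indices. So $\pi^*\chi(f^*T_X)$ is the index used to define $[\mathcal M_{n+1}]^{\rm vir}$, which proves (2).

For an integral closed substack $W\subset\mathcal M_n$, computing on a general fibre gives $\pi_*(e_{n+1}^*b\cap\pi^*[W])=(\alpha\cdot b)[W]$. Thus (3) follows from (2).

For (4), consider the stabilization morphism
$$q:C_A\longrightarrow A\times_{\overline M_{g,n}}\overline M_{g,n+1}.$$
Both sides are flat and proper over $A$. The map $q$ is an isomorphism over the locus of smooth curves, which is dense in $A$ because $A$ is smooth over $\mathfrak M_{g,n}$. Therefore $q_*[C_A]=p^*[A]$. Applying $i^!$ and using (4.2), we get $q_*[\mathcal M_{n+1}]^{\rm vir}=p^*[\mathcal M_n]^{\rm vir}$. Pushing forward to $X^n\times\overline M_{g,n+1}$ proves (4).

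In (5) and (6), the stack $\mathcal M_n$ is itself smooth over $\mathfrak M_{g,n}$, with relative tangent bundle $\pi_*f^*T_X$. Take $A=\mathcal M_n$ and $E=R^1\pi_*f^*T_X$. This bundle is zero in (5), and is $T_X\boxtimes R^1p_*\mathcal O$ in (6). The chart has the required index and its cone is the zero section, so its cycle is $c_{\rm top}(E)\cap[\mathcal M_n]$. $\square$

## 5. The composition laws

We treat the two composition laws together. Write $\mathcal M=\mathcal M^X_{\alpha,g,n}$, $\mathfrak M=\mathfrak M_{g,n}$ and $\overline M=\overline M_{g,n}$, where $2g+n\ge3$.

For the first law, fix $g=g_1+g_2$ and $n=n_1+n_2$ with $2g_j+n_j\ge2$, and put
$$\mathfrak M'=\mathfrak M_{g_1,n_1+1}\times\mathfrak M_{g_2,n_2+1},\qquad\mathcal M'=\coprod_{\alpha_1+\alpha_2=\alpha}\mathcal M^X_{\alpha_1,g_1,n_1+1}\times\mathcal M^X_{\alpha_2,g_2,n_2+1}.$$
Only finitely many terms of the union are nonempty. For the second law, assume $g\ge1$ and put
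$$\mathfrak M'=\mathfrak M_{g-1,n+2},\qquad\mathcal M'=\mathcal M^X_{\alpha,g-1,n+2}.$$
In both cases, let $\overline M{}'\subset\mathfrak M'$ be the open substack of stable curves.

Joining the two extra points defines a morphism $\mathfrak M'\to\mathfrak M$. It parametrizes a node of the given type with an ordering of its branches, and is representable, finite and unramified (cf. [Kn, §3]). A glued curve is stable exactly when its pieces are. So this morphism restricts over $\overline M$ to the clutching morphism $\tau:\overline M{}'\to\overline M$, which is a regular local immersion of codimension one.

**Theorem 5.1.** *Let $k=\mathbf C$, let $\sum_at_a\times t^a$ be the Künneth decomposition of the class of the diagonal of $X$, and let $\xi_1,\dots,\xi_n\in H^*(X)$. Write $\tau_*$ for push-forward in cohomology.*

1. *For $h_j\in H^*(\overline M_{g_j,n_j+1})$,*
$$\psi^X_{\alpha,g,n}(\xi_1,\dots,\xi_n,\tau_*(h_1\times h_2))=\sum_{\alpha_1+\alpha_2=\alpha}\sum_a\pm\,\psi^X_{\alpha_1,g_1,n_1+1}(\xi_1,\dots,\xi_{n_1},t_a,h_1)\,\psi^X_{\alpha_2,g_2,n_2+1}(t^a,\xi_{n_1+1},\dots,\xi_n,h_2).$$
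*The sign is the one produced by moving $h_1$ past $t^a,\xi_{n_1+1},\dots,\xi_n$.*
2. *For $h\in H^*(\overline M_{g-1,n+2})$,*
$$\psi^X_{\alpha,g,n}(\xi_1,\dots,\xi_n,\tau_*h)=\sum_a\psi^X_{\alpha,g-1,n+2}(\xi_1,\dots,\xi_n,t_a,t^a,h).$$

These formulas come from an identity of cycles, valid over $k$. Evaluation at the two extra points maps $\mathcal M'$ to $X\times X$. Let $\Delta:X\to X\times X$ be the diagonal. A stable map from a glued curve is the same as a stable map from its pieces which takes equal values at the two points. We therefore have an identification
$$Z:=\mathcal M'\times_{X\times X}X=\mathcal M\times_{\mathfrak M}\mathfrak M'.$$
Stabilizing the pieces gives a morphism $\Phi:Z\to\mathcal M\times_{\overline M}\overline M{}'$.

**Theorem 5.2.** *In both cases $\Phi$ is finite, unramified and surjective, and*
$$\Phi_*\Delta^![\mathcal M']^{\rm vir}=\tau^![\mathcal M]^{\rm vir}.$$
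*In the first case, $[\mathcal M']^{\rm vir}$ means the sum of the products of the virtual cycles of the factors.*

Fix a chart $(A,E)$ of $\mathcal M/\mathfrak M$ with index $K=\chi(f^*T_X)$ and inclusion $i$. Put
$$B=A\times_{\mathfrak M}\mathfrak M',\qquad\overline B=A\times_{\overline M}\overline M{}'.$$
Stabilization defines a morphism $B\to\overline B$ over $A$. Its restriction over $\mathcal M$ is $\Phi$, and we denote it by the same letter. The proof has two steps. The first compares two charts of $Z$, and the second concerns only curves.

**Lemma 5.3.** $\Delta^![\mathcal M']^{\rm vir}=i^![B]$.

*Proof.* The stack $B$ is smooth over $\mathfrak M'$, with relative tangent bundle pulled back from $T_{A/\mathfrak M}$. By Corollary 3.4,
$$i^![B]=[Z/\mathfrak M',K].$$

We compute the other side on each term of $\mathcal M'$ separately. Take the chart of Proposition 2.2 in the second case, and a product of two such charts in the first. This is a chart $(A',E')$ of $\mathcal M'/\mathfrak M'$, with inclusion $i'$ and index $K'$, whose cycle is $[\mathcal M']^{\rm vir}$. By (2.1), evaluation extends to a smooth morphism $A'\to\mathfrak M'\times X\times X$. Hence $A''=A'\times_{X\times X}X$ is smooth over $\mathfrak M'$, and
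$$\Delta^![A']=[A''],\qquad T_{A''/\mathfrak M'}=T_{A'/\mathfrak M'}-e^*T_X,$$
where $e$ is the projection to $X$. Proposition 3.1 and Corollary 3.4 give
$$\Delta^![\mathcal M']^{\rm vir}=i'^{\,!}[A'']=[Z/\mathfrak M',K'-e^*T_X].$$

It remains to check that $K'=K+e^*T_X$ on $Z$. Let $\nu:C'\to C$ be the gluing map between the universal curves over $Z$, and let $z:Z\to C$ be the new node. For a vector bundle $F$ on $C$, there is an exact sequence
$$0\to F\to\nu_*\nu^*F\to z_*z^*F\to0.$$
If $F$ is acyclic, it shows that $\nu^*F$ is acyclic and that $\chi(\nu^*F)=\chi(F)+z^*F$. By the definition of the index, this equality then holds for every $F$. Take $F=f^*T_X$. $\square$

**Lemma 5.4.** *The morphism $\Phi:B\to\overline B$ is finite, unramified and surjective, and $\Phi_*[B]=\tau^![A]$.*

*Proof.* Both $B$ and $\overline B$ are finite and unramified over $A$, so $\Phi$ is finite and unramified. It is an isomorphism over the open substack $A^s\subset A$ where the pointed curve is stable. We show that the inverse images of $A^s$ in $B$ and $\overline B$ are dense.

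The stack $B$ is smooth over $\mathfrak M'$. At its generic points the pieces of the curve are therefore smooth, and hence stable by our numerical assumptions. So these points lie over $A^s$.

Étale locally, $\overline B$ is cut out of the smooth stack $A$ by the pull-back of one equation for $\overline M{}'$ in $\overline M$. This function does not vanish on the dense locus of smooth curves. Thus $\overline B$ is locally a Cartier divisor in $A$. It has pure dimension $\dim A-1$, and $\tau^![A]=[\overline B]$.

Curves with two or more nodes have codimension at least two in $A$. So the curve at a generic point of $\overline B$ has at most one node, while its stabilization has at least one. Contracting an unstable component lowers the number of nodes. Hence no component is contracted, and the point lies over $A^s$.

Thus $\Phi$ is finite and is an isomorphism between dense open substacks. It follows that $\Phi$ is surjective and that $\Phi_*[B]=[\overline B]$. $\square$

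*Proof of Theorem 5.2.* The properties of $\Phi$ follow from Lemma 5.4 by base change. By the two lemmas and Proposition 3.1(1),
$$\Phi_*\Delta^![\mathcal M']^{\rm vir}=\Phi_*i^![B]=i^!\Phi_*[B]=i^!\tau^![A]=\tau^!i^![A]=\tau^![\mathcal M]^{\rm vir}.\qquad\square$$

*Proof of Theorem 5.1.* Let $\Gamma'$ be the image of $[\mathcal M']^{\rm vir}$ in $X^n\times X^2\times\overline M{}'$. Pushing the identity of Theorem 5.2 forward to $X^n\times\overline M{}'$ gives
$$(1\times\tau)^*\Gamma_{\alpha,g,n}=\operatorname{pr}_*(1\times\Delta\times1)^*\Gamma',$$
where $\operatorname{pr}$ omits the middle factor of $X^n\times X\times\overline M{}'$. All these stacks are smooth and proper, so the same identity holds for the classes in rational cohomology.

Pair both sides with $\xi_1\times\dots\times\xi_n\times h$, where $h=h_1\times h_2$ in the first case. By the projection formula, the left side gives $\psi^X_{\alpha,g,n}(\xi_1,\dots,\xi_n,\tau_*h)$. The right side gives the integral of $\sum_a\xi_1\times\dots\times\xi_n\times t_a\times t^a\times h$ over $\Gamma'$. In the second case this is the sum in (2). In the first case $\Gamma'$ is the sum of the products $\Gamma_{\alpha_1,g_1,n_1+1}\times\Gamma_{\alpha_2,g_2,n_2+1}$, and the integral is the sum in (1). $\square$

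This completes the proof of the theorem stated in the Introduction.
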